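\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Solan}{\operatorname{Sol}^{\mathrm{an}}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{The Realization Theorem of Tropical Partial Differential Algebraic Geometry}
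\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Fundamental Theorem of Tropical Partial Differential Algebraic Geometry identifies the supports of the power series solutions of a differential ideal with a tropical variety. We determine which sets arise in this way when auxiliary unknowns and variables are allowed: exactly the closed sets of supports. We also answer the same question for the solutions themselves. Formal solutions give exactly the countable intersections of constructible sets, and convergent solutions give exactly the $\sigma$-compact sets of holomorphic germs. Each statement has an effective form, analogous to the Davis--Putnam--Robinson--Matiyasevich theorem. One auxiliary variable suffices, and the auxiliary unknowns are uniquely determined. In particular, there is one algebraic system in two variables such that every holomorphic germ in one variable is a component of its unique convergent solution with a suitable initial value.
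\end{abstract}

\section{Introduction}

Let $K$ be an uncountable algebraically closed field of characteristic zero, and let $G$ be a differential ideal of
$$R_{m,n}=K[[t_1,\ldots,t_m]]\{x_1,\ldots,x_n\}.$$
Grigoriev~\cite{Gri17} introduced tropical differential equations as a tool for studying the supports of power series solutions. The Fundamental Theorem, proved in~\cite{AGT16} for $m=1$ and in~\cite{FGH20} for all $m$, says that the supports of the solutions of $G$ form the tropical differential variety $\Sol(\trop(G))$. It leaves open what these varieties can look like. Linear systems of differential type zero give matroids~\cite{ABF23}, and finite tropical bases of linear ordinary equations are studied in~\cite{FT20,MV26}. We know of no earlier description for general systems.

\medskip
This paper gives a description up to taking \emph{traces}, that is, up to forgetting some unknowns and setting some variables equal to zero. It does so for supports, for formal solutions and for convergent solutions:
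\begin{center}
\begin{tabular}{l|l}
The traces of & are exactly the\\ \hline
tropical differential varieties & closed sets of supports\\
sets of formal solutions & countable intersections of constructible sets\\
sets of convergent solutions & $\sigma$-compact sets of holomorphic germs
\end{tabular}
\end{center}
Systems defined over $\Q$, or over $\Q(\sqrt{-1})$ in the last line, give exactly the effective members of these classes. A set in $d$ variables can always be obtained from a first order system of degree two in $d+1$ variables whose auxiliary unknowns are uniquely determined. In the effective forms of the first two lines, the number $d+1$ is optimal for every~$d$.

\medskip
Two consequences show the scope of the last line. Hilbert~\cite{Hil02} observed that the functions characterized by algebraic differential equations do not include the zeta function, and Ostrowski~\cite{Ost20} confirmed his expectation that the polylogarithm satisfies no algebraic partial differential equation. By contrast, a holomorphic germ is a component of the unique convergent solution of a system over $\Q(\sqrt{-1})$ in one more variable \emph{if and only if} its Taylor coefficients are computable. Moreover, a single system with one real parameter singles out \emph{every} germ. The universal ordinary equations of Rubel~\cite{Rub81} and of Bournez and Pouly~\cite{BP17} approximate arbitrary functions, whereas here the representation is exact.

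\medskip
The closest earlier work is that of Denef and Lipshitz~\cite[Section~4]{DL84}, which follows the counterexamples to Artin approximation with constraints in~\cite{Bec77,BDLD79}. They code arithmetic into partial differential equations, and obtain the undecidability of formal solvability and several pathological systems. Our basic operations, substitution and the coefficientwise product, are of the kind used in those papers. What is new is the exact description of everything that can be coded. The form of the result is modelled on the theorem that Diophantine sets and recursively enumerable sets coincide~\cite{Mat93}, and on the realization of effective subshifts by tilings of higher dimension~\cite{Hoc09,AS13,DRS12}. We use neither of these theorems.

\medskip
Section~\ref{S_prelim} fixes notation and states the results that we quote. Section~\ref{S_classes} introduces the three classes of sets and shows that traces belong to them. In Section~\ref{S_pres} we express polynomial recurrences by differential equations, and in Section~\ref{S_comp} we use finitely many recurrences to impose any recursively enumerable family of equations on Taylor coefficients. Our main result, Theorem~\ref{main}, is stated and proved in Section~\ref{S_main}. Section~\ref{S_sharp} shows that the extra variable is needed, and Section~\ref{S_ex} contains examples.

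\medskip
Throughout, $K$ is as above, $\N=\Z_{\geq0}$, $\PP(S)$ is the power set of $S$, and ``r.e.'' means recursively enumerable. Statements about convergence refer to the case $K=\CC$ and are to be ignored for other fields.

\section{Solutions, supports and traces}
\label{S_prelim}

This section collects the background that we need, mostly in the notation of~\cite{FGH20}.

\medskip
Let $R_m=K[[t_1,\ldots,t_m]]$, with the derivations $\partial_k=\partial/\partial t_k$. For $J=(j_1,\ldots,j_m)\in\N^m$ put $\Theta(J)=\partial_1^{j_1}\cdots\partial_m^{j_m}$ and $|J|=j_1+\cdots+j_m$. The \textbf{coefficients} of $\varphi\in R_m^n$ are the elements $a_{i,J}\in K$ with $\varphi_i=\sum_J a_{i,J}t^J$. Its \textbf{support} $\Supp(\varphi)\in\PP(\N^m)^n$ is the tuple of the sets $\{J: a_{i,J}\neq0\}$. For $K=\CC$, we write $\OO_m\subset R_m$ for the ring of convergent series.

\medskip
A \textbf{system} in $m$ variables is a finite set $\Sigma\subset R_{m,N}=R_m\{x_1,\ldots,x_N\}$ of differential polynomials. It is a system \textbf{over} a subfield $K_0\subseteq K$ if its coefficients lie in the polynomial ring $K_0[t_1,\ldots,t_m]$. It is \textbf{quadratic} if its elements are polynomials of degree at most two in the unknowns and their first derivatives. We write $\Sol(\Sigma)\subseteq R_m^N$ for its solution set, $\Solan(\Sigma)=\Sol(\Sigma)\cap\OO_m^N$ for its set of convergent solutions, and $[\Sigma]$ for the differential ideal that it generates.

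\medskip
A \textbf{tropical differential variety} is the set $\Sol(\trop(G))\subseteq\PP(\N^m)^N$ of common tropical solutions of the tropicalizations of the elements of a differential ideal $G$, see~\cite[Section~5]{FGH20}. We use this notion only through the following result.

\begin{thm}[{\cite[Proposition 2.1 and Theorem 6.1]{FGH20}}]\label{FT}
Let $G\subseteq R_{m,N}$ be a differential ideal. Then $G$ has the same solutions as one of its finite subsets, and $\Sol(\trop(G))=\Supp(\Sol(G))$.
\end{thm}

We also use effective quantifier elimination for algebraically closed fields and for real closed fields, and the following standard consequence of the uncountability of $K$.

\begin{proposition}[{see \cite[Theorem 5]{PR17}}]\label{compact}
A countable family of polynomial equations over $K$ in countably many unknowns is solvable in $K$ as soon as each finite subfamily is.
\end{proposition}

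For $d\leq m$ we regard $R_d$ as a subring of $R_m$, and $\N^d$ as the subset $\N^d\times\{0\}$ of $\N^m$.

\begin{definition}
Let $d\leq m$ and $n\leq N$. The \textbf{trace} of $\varphi\in R_m^N$ and the trace of $S\in\PP(\N^m)^N$ are
\[
\tr\varphi=(\varphi_1,\ldots,\varphi_n)|_{t_{d+1}=\cdots=t_m=0},\qquad
\tr S=(S_1\cap\N^d,\ldots,S_n\cap\N^d).
\]
A system $\Sigma\subset R_{d+1,N}$ \textbf{realizes} a set $X\subseteq R_d^n$ if $\varphi\mapsto(\varphi_1,\ldots,\varphi_n)$ is a bijection from $\Sol(\Sigma)$ onto $X$. It \textbf{realizes $X$ analytically} if this map is a bijection from $\Solan(\Sigma)$ onto $X$.
\end{definition}

Realizing $X$ is stronger than having trace $X$. There is only one extra variable, the first $n$ components do not depend on it, and they determine the other components.

\section{Three classes of sets}
\label{S_classes}

We now define the classes that occur in the main theorem, and prove its easier half.

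\begin{definition}
A \textbf{cylinder} in $\PP(\N^d)^n$ is a set given by finitely many conditions $J\in S_i$ or $J\notin S_i$. A set is \textbf{closed} if its complement is a union of cylinders, and \textbf{effectively closed} if its complement is the union of an r.e.\ family of cylinders.
\end{definition}

This is the product topology, which makes $\PP(\N^d)^n$ a compact Hausdorff space.

\begin{definition}
A subset of $R_d^n$ is \textbf{algebraic} if it is defined by countably many polynomial equations in the coefficients $a_{i,J}$. It is \textbf{constructible} if it is defined by a finite Boolean combination of such equations, and \textbf{countably constructible} if it is a countable intersection of constructible sets. We add the word \textbf{effectively} if the defining conditions have rational coefficients and form an r.e.\ family.
\end{definition}

For $K=\CC$ and $k\geq1$ put
\[
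B_k=\{\varphi\in R_d^n : |a_{i,J}|\leq k^{|J|+1}\text{ for all }i,J\}.
\]
These sets are compact for coefficientwise convergence, and their union is $\OO_d^n$. A \textbf{test polynomial} is a polynomial over $\Q$ in the real and imaginary parts of finitely many $a_{i,J}$. The rational open balls in finitely many coordinates form a basis of the topology. Hence every closed subset of $B_k$ is cut out by inequalities $p\geq0$ with test polynomials $p$.

\begin{definition}\label{def_sigma}
A set $X\subseteq\OO_d^n$ is \textbf{$\sigma$-compact} if $X=\bigcup_{k\geq1}X_k$, where
\[
X_k=\{\varphi\in B_k: p(\varphi)\geq0\text{ for all }p\in T_k\}
\]
for some sets $T_k$ of test polynomials. It is \textbf{effectively $\sigma$-compact} if the $T_k$ can be chosen so that $\{(k,p):p\in T_k\}$ is r.e.
\end{definition}

\begin{remark}\label{rem_semialg}
Since some $X_k$ may be empty, every countable union of closed subsets of the sets $B_k$ is $\sigma$-compact. So this is the usual notion for the inductive limit topology on germs. In the effective case we may allow, in place of $p\geq0$, any closed semialgebraic condition over $\Q$ on finitely many coefficients. Indeed, such a condition is equivalent to the family of all test inequalities that it implies, and these can be listed by quantifier elimination.
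\end{remark}

\begin{proposition}\label{easy}
Let $\Sigma\subset R_{m,N}$ be a system. Then
\begin{enumerate}
\item $\tr\Sol(\Sigma)$ is countably constructible;
\item $\tr\Sol(\trop([\Sigma]))$ is closed;
\item for $K=\CC$, $\tr\Solan(\Sigma)$ is $\sigma$-compact.
\end{enumerate}
The first two statements hold effectively if $\Sigma$ is a system over $\Q$, and the third does if $\Sigma$ is a system over $\Q(\sqrt{-1})$.
\end{proposition}

\begin{proof}
Comparing coefficients turns $\Sigma=0$ into polynomial equations $E_1,E_2,\ldots$ in the $a_{i,J}$. In the effective cases this sequence is computable. Let $Z_l\subseteq R_m^N$ be defined by $E_1,\ldots,E_l$.

\medskip
(1) By quantifier elimination $\tr Z_l$ is constructible, effectively so in the effective case. Applying Proposition~\ref{compact} to the coefficients that the trace forgets gives $\tr\Sol(\Sigma)=\bigcap_l\tr Z_l$.

\medskip
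(2) Let $S\in\PP(\N^d)^n$. For $i\leq n$ and $J\in\N^d$, add to the $E_l$ the equation $a_{i,J}=0$ if $J\notin S_i$, and the equation $a_{i,J}b_{i,J}=1$, with a new unknown $b_{i,J}$, if $J\in S_i$. By Theorem~\ref{FT}, $S$ lies in the trace if and only if the resulting family is solvable. By Proposition~\ref{compact}, the complement of the trace is therefore the union of the cylinders whose finitely many conditions are incompatible with some $Z_l$. In the effective case these cylinders form an r.e.\ family.

\medskip
(3) Let $B_k'\subset\OO_m^N$ be the analogue of $B_k$. The trace is the union of the sets $X_k=\tr(\Sol(\Sigma)\cap B_k')$, and compactness gives $X_k=\bigcap_l\tr(Z_l\cap B_k')$. Since $B_k'$ is a product of discs, $\tr(Z_l\cap B_k')$ is the subset of $B_k$ defined by a closed semialgebraic condition on finitely many coefficients. We conclude by Remark~\ref{rem_semialg}.
\end{proof}

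\section{Presentable sets and maps}
\label{S_pres}

In this section we build a stock of operations on power series that quadratic systems can express. Fix $d\geq1$, and write $t=t_1$ and $s=t_{d+1}$.

\begin{definition}
A set $X\subseteq R_d^n$ is \textbf{presentable} if it is realized by a quadratic system over $\Q$ such that a solution converges whenever its first $n$ components do. A map from a subset of $R_d^n$ to $R_d^{n'}$ is \textbf{presentable} if its graph is presentable and it sends convergent tuples to convergent tuples. A series is presentable if the constant map with this value is.
\end{definition}

The set $R_e$, for $e\leq d$, is presentable by the equations $\partial_kx=0$ for $k>e$. Sums, products, the derivations $\partial_k$ and the elements of $\Q[t_1,\ldots,t_d]$ are clearly presentable.

\medskip
Given conditions on tuples $(x,y)$, we say that $y$ is \textbf{controlled} by $x$ if, among the tuples satisfying the conditions, $y$ is determined by $x$ and converges whenever $x$ does. The next lemma will be used without further mention.

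\begin{lemma}
Let $Y\subseteq R_d^{n}\times R_d^{r}$ be the set of tuples $(x,y)$ satisfying finitely many equations whose sides are built from $x$ and $y$ by presentable maps. (All subexpressions are required to be defined, and unknowns may be required to lie in some $R_e$.) If $y$ is controlled by $x$, then the projection of $Y$ to $R_d^n$ is presentable. In particular, compositions of presentable maps are presentable.
\end{lemma}

\begin{proof}
Introduce an unknown for each subexpression. For each application of a map take a system presenting its graph, with its own auxiliary unknowns. Add the given equations, which are now equalities between unknowns, and the equations that say on which variables $x$ and $y$ depend. By induction on subexpressions, all new unknowns are controlled by $(x,y)$, hence by $x$.
\end{proof}

Let $q\in\Q[t_1,\ldots,t_d]$ with $q(0)=0$. A series $u\in R_{d+1}$ vanishes at $s=q$ if and only if $u=(s-q)w$ for some $w\in R_{d+1}$. This $w$ is unique, and the change of variable $s\mapsto s+q$ shows that it converges if $u$ does. So a congruence modulo $s-q$ is a linear equation with one more controlled unknown. The use of such congruences to express substitutions goes back to Becker~\cite{Bec77}.

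\begin{lemma}\label{subst}
Let $1\leq k\leq d$. The following maps $R_d\to R_d$ are presentable:
\begin{enumerate}
\item the substitution $x\mapsto x|_{t_k\to q}$, for $q$ as above;
\item for integers $a\geq1$ and $b\geq0$, the map $\sum_j c_jt_k^j\mapsto\sum_j c_{aj+b}t_k^j$, where the $c_j$ are series in the other variables.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x,y\in R_d$ and $u\in R_{d+1}$, consider the conditions
\[
\partial_ku=0,\qquad u\equiv x \pmod{s-t_k},\qquad u\equiv y\pmod{s-q}.
\]
The first two say that $u=x|_{t_k\to s}$. The third then says that $y=x|_{t_k\to q}$. Both $u$ and $y$ converge if $x$ does.

\medskip
(2) The equation $t_ky=x-x|_{t_k\to0}$ presents the case $a=b=1$. In the equation
\[
x=\sum_{r=0}^{a-1}t_k^r\cdot\bigl(y_r|_{t_k\to t_k^a}\bigr)
\]
the $y_r$ are controlled by $x$, and $x\mapsto y_0$ is the case $b=0$. The general case is a composition of these.
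\end{proof}

We identify $x\in R_1$ with its sequence of coefficients and write $x=\sum_j x[j]t^j$. A sequence is called convergent if the corresponding series is.

\begin{lemma}\label{hadamard}
The coefficientwise product $R_1^2\to R_1$, $(x*y)[j]=x[j]\,y[j]$, is presentable.
\end{lemma}

\begin{proof}
Let $\theta=t\,\partial/\partial t-s\,\partial/\partial s$. We require $x,y,h,g\in K[[t]]$, $u\in K[[s]]$ and $H,W\in K[[t,s]]$, which amounts to the vanishing of certain first derivatives. We impose
\begin{gather*}
u\equiv y,\qquad H\equiv h(t^2),\qquad W\equiv g \pmod{s-t},\\
\theta H=0,\qquad xu-H=\theta W,\qquad g(t)+g(-t)=0,
\end{gather*}
where $h(t^2)$ and $g(-t)$ are supplied by Lemma~\ref{subst}. The first congruence says that $u=y(s)$. Since $\theta(t^is^j)=(i-j)t^is^j$, the two conditions involving only $H$ and $h$ say that $H=h(ts)$. The equation $xu-H=\theta W$ is then solvable if and only if $h=x*y$, and its solutions are
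\[
W=W_0+e(ts),\qquad W_0=\sum_{i\neq j}\frac{x[i]\,y[j]}{i-j}\,t^is^j,\qquad e\in R_1.
\]
The remaining conditions say that $g=W_0(t,t)+e(t^2)$ is odd. They hold for exactly one $e$, namely the one for which $-e(t^2)$ is the even part of $W_0(t,t)$. If $x$ and $y$ converge, then so do $h$, $W_0$ and $e$, and hence all the unknowns.
\end{proof}

\begin{definition}
A \textbf{recurrence} for sequences $y_1,\ldots,y_r$, not necessarily distinct, is a condition of the form
\[
F\bigl(j,\,y_1[a_1j+b_1],\ldots,y_r[a_rj+b_r]\bigr)=0\quad\text{for all }j\geq j_0,
\]
where $F$ is a polynomial over $\Q$ and $a_i,b_i,j_0\in\N$.
\end{definition}

Initial conditions are recurrences, and so are identities of this form restricted to a residue class of $j$.

\begin{corollary}\label{recurrence}
Every recurrence is equivalent to an equation built from $y_1,\ldots,y_r$ by presentable maps.
\end{corollary}

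\begin{proof}
Shifting $j$, we may assume that $j_0=0$. The constant sequence $1$ is the solution $e$ of $(1-t)e=1$, and the sequence $j\mapsto j$ is $t\partial_1e$. The constant sequence $y[0]$ is $e\cdot(y|_{t\to0})$. With Lemma~\ref{subst} we obtain all the arguments of $F$, and Lemma~\ref{hadamard} allows us to evaluate $F$.
\end{proof}

The last lemma of this section reduces several variables to one.

\begin{lemma}\label{flatten}
There are a presentable map $\Phi\colon R_d^n\to R_1$ and a computable function $\iota$ such that $\Phi(\varphi)[\iota(i,J)]=a_{i,J}$ for all $\varphi$, $i$ and $J$.
\end{lemma}

\begin{proof}
Let $2\leq k\leq d$. For $x\in R_k$ write $x[j,i]$ for the coefficient of $t_1^jt_k^i$, which is a series in the remaining variables. By Lemma~\ref{subst} we may impose on $h\in R_k$ the conditions
\[
h[0,i]=0,\qquad h[2j+1,i]=x[j,i],\qquad h[2j+2,i]=h[j+1,i+1]
\]
for all $i,j\geq0$. Their unique solution satisfies $h[2^a(2j+1),i]=x[j,i+a]$. It converges if $x$ does, because $j+a\leq 2^a(2j+1)$. The series $h|_{t_k\to0}\in R_{k-1}$ has $x[j,a]$ as its coefficient of $t_1^{2^a(2j+1)}$. Applying this for $k=d,\ldots,2$ turns each $\varphi_i$ into a series $z_i\in R_1$, and we put $\Phi(\varphi)=\sum_{i=1}^n t^{i-1}z_i(t^n)$.
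\end{proof}

\section{Computing with recurrences}
\label{S_comp}

The aim of this section is to show that every effectively algebraic set is presentable. The difficulty is that a recurrence links only indices that are affinely related, while we have to link indices related by an arbitrary computable function. We overcome it by arranging the indices in a grid.

\medskip
For $j\geq1$ write $j=2^{v(j)}(2o(j)+1)$ and $\ell(j)=\lfloor\log_2j\rfloor$, and put $v(0)=o(0)=\ell(0)=0$. We think of $\ell(j)$ as the row of $j$ and of $o(j)$ as its column. If $0\leq b\leq a$, then $2b+1<2^{a+1}$, so some $2^v(2b+1)$ lies in $[2^a,2^{a+1})$. In other words,
\begin{equation}\label{cross}
\text{for }0\leq b\leq a\text{ there is }j\geq1\text{ with }\ell(j)=a\text{ and }o(j)=b.
\end{equation}
For a sequence $z$ and a function $\sigma\colon\N\to\N$, let $z\circ\sigma$ be the sequence $j\mapsto z[\sigma(j)]$. For sequences $u$ and $u'$, let $\one_{u=u'}$ be the indicator sequence of $\{j:u[j]=u'[j]\}$.

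\begin{lemma}\label{grid}
\begin{enumerate}
\item If $u,u'$ are presentable sequences of integers, then $\one_{u=u'}$ is presentable.
\item The sequences $o$ and $\ell$ and the maps $z\mapsto z\circ o$ and $z\mapsto z\circ\ell$ are presentable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $u'=0$. The recurrences
\[
u[j]e[j]=0,\qquad u[j]w[j]=1-e[j],\qquad e[j]w[j]=0
\]
force $(e[j],w[j])=(1,0)$ if $u[j]=0$, and $(e[j],w[j])=(0,1/u[j])$ otherwise. Both sequences are bounded.

\medskip
(2) The sequence $y=z\circ o$ is the unique solution of $y[0]=z[0]$, $y[2j+1]=z[j]$, $y[2j]=y[j]$. Taking $z[j]=j$ gives $o$. The sequence $\ell$ is the unique solution of $\ell[0]=\ell[1]=0$ and $\ell[2j]=\ell[2j+1]=\ell[j]+1$ for $j\geq1$. Finally, consider
\[
(\ell[j+1]-\ell[j]-1)\,(y[j+1]-y[j])=0\quad(j\geq0),\qquad \one_{\ell=o}*(y-z\circ o)=0.
\]
The first condition says that $y$ is constant on each row. By~\eqref{cross}, the second then says that its value on row $a$ is $z[a]$. So $y=z\circ\ell$ is the unique solution. Both maps preserve convergence because $o(j),\ell(j)\leq j$.
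\end{proof}

In the next proof a computation is stored in the prime factorization of the index, a device of Minsky~\cite{Min67} and Conway~\cite{Con72}. One further prime serves as a clock and makes the solution unique.

\begin{lemma}\label{machine}
Let $\sigma\colon\N\to\N$ be computable, with $\sigma(a)\leq a$ for all $a$. Then the sequence $\sigma$ and the map $z\mapsto z\circ\sigma$ are presentable.
\end{lemma}

\begin{proof}
Every computable function is computed by a counter machine~\cite{Min67}. Such a machine has counters $c_1,\ldots,c_k\in\N$ and finitely many states, among them an initial state $q_0$ and a halting state. Each non-halting state $q$ carries one instruction, of one of two types:
\begin{itemize}
\item[(I)] increase $c_i$ by one and go to $q'$;
\item[(D)] if $c_i=0$ go to $q'$; otherwise decrease $c_i$ by one and go to $q''$.
\end{itemize}
We let the machine begin by emptying $c_2,\ldots,c_k$. Then, started in $q_0$ with $c_1=a$ and any other counter values, it halts with $c_1=\sigma(a)$.

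\medskip
Choose distinct primes $p_1=2,p_2,\ldots,p_k,p$, and write $v_{p_i}$, $v_p$ for their valuations. For a state $q$ and $j\geq1$, start the machine in $q$ with $c_i=v_{p_i}(j)$. If it halts within $v_p(j)$ steps, let $F_q[j]$ be one plus the final value of $c_1$. Otherwise let $F_q[j]=0$. Put $F_q[0]=0$. These sequences satisfy the following recurrences, in which $j\geq1$:
\[
\begin{array}{lll}
q\text{ halting:}& F_q[j]=1\ \ (2\nmid j),& F_q[2j]=F_q[j]+1;\\[2pt]
q\text{ not halting:}& F_q[j]=0\ \ (p\nmid j);&\\[2pt]
q\text{ of type (I):}& F_q[pj]=F_{q'}[p_ij];&\\[2pt]
q\text{ of type (D):}& F_q[pj]=F_{q'}[j]\ \ (p_i\nmid j),& F_q[pp_ij]=F_{q''}[j].
\end{array}
\]
Together with $F_q[0]=0$ these recurrences have only one solution: the first line determines the sequence of the halting state, and the others are determined by induction on $v_p(j)$. The solution is convergent, since $0\leq F_q[j]\leq1+v_2(j)+v_p(j)$. Hence $F=F_{q_0}$ is presentable.

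\medskip
Next impose
\[
g[0]=0,\qquad g[pj]=g[j],\qquad F[j]\,(F[j]-1-g[j])=0.
\]
For $j\geq1$ the value $F[p^rj]$ is $0$ or $1+\sigma(v(j))$, and it is the latter for large $r$. So the unique solution has $g[j]=\sigma(v(j))$ for $j\geq1$. The indices $j\geq1$ with $o(j)=0$ are the powers of two. Therefore the recurrence
\[
\one_{o=0}[j]\cdot\bigl((y\circ\ell)[j]-g[j]\bigr)=0\qquad(j\geq1)
\]
says that $y[a]=g[2^a]=\sigma(a)$ for all $a$. As $g$ and $\sigma$ grow at most linearly, $\sigma$ is presentable.

\medskip
By Lemma~\ref{grid}, so are $\sigma\circ\ell$ and $\one_{\sigma\circ\ell=o}$. By~\eqref{cross}, row $a$ meets column $\sigma(a)$ for every $a$. Hence the equation
\[
\one_{\sigma\circ\ell=o}*(y\circ\ell-z\circ o)=0
\]
holds if and only if $y=z\circ\sigma$. This sequence converges if $z$ does.
\end{proof}

\begin{proposition}\label{core}
Every effectively algebraic set $X\subseteq R_d^n$ is presentable.
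\end{proposition}

\begin{proof}
For $\varphi\in R_d^n$ let $z=\Phi(\varphi)$, as in Lemma~\ref{flatten}. Clear denominators in the equations of $X$ and rename their variables by means of $\iota$. This gives an r.e.\ family $\mathcal F$ of integer polynomials in $z[0],z[1],\ldots$ which vanishes at $\Phi(\varphi)$ if and only if $\varphi\in X$.

\medskip
Define a sequence $g$ by $g[1]=1$ and
\begin{align*}
g[2j]&=z[j] &&(j\geq0),\\
g[4j+1]&=g[v(j)]\cdot g[o(j)] &&(j\geq1),\\
g[4j+3]&=g[v(j)]-g[o(j)] &&(j\geq0).
\end{align*}
These are recurrences for $z$, $g$, $g\circ v$ and $g\circ o$, so Lemma~\ref{machine} allows us to impose them. Since $v(j),o(j)\leq j$, they determine $g$. Suppose that $|z[j]|\leq C^{j+1}$ for all $j$, where $C\geq2$. Then $|g[j]|\leq C^{j+1}$ by induction, because $C^{2j+2}\leq C^{4j+2}$ and $2C^{j+1}\leq C^{4j+4}$. Thus $g$ is controlled by $z$.

\medskip
We have $g[j]=\Gamma_j(z)$ for a computable sequence of integer polynomials $\Gamma_j$, with $\Gamma_3=0$. Every pair of natural numbers is $(v(j),o(j))$ for some $j\geq1$. So the set of the $\Gamma_j$ is closed under products and differences. It contains $1$ and all the variables, and hence every integer polynomial.

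\medskip
Fix an algorithm that enumerates $W=\{j:\Gamma_j\in\mathcal F\}$. For $j\geq3$, put $\sigma(j)=o(j)$ if the algorithm outputs $o(j)$ within $v(j)$ steps, and $\sigma(j)=3$ otherwise. For $j<3$ put $\sigma(j)=0$. Then $\sigma$ is computable, $\sigma(j)\leq j$, and
\[
W\subseteq\{\sigma(j):j\geq3\}\subseteq W\cup\{3\}.
\]
Consequently $\varphi\in X$ if and only if $(g\circ\sigma)[j]=0$ for all $j\geq3$. By Lemma~\ref{machine} and Corollary~\ref{recurrence}, this is one more equation built from presentable maps.
\end{proof}

\section{The Realization Theorem}
\label{S_main}

Proposition~\ref{easy} gives necessary conditions for a set to be a trace. We now show that they are sufficient.

\begin{thm}[Realization Theorem]\label{main}
Let $K$ be an uncountable algebraically closed field of characteristic zero, and let $d,n\geq1$.
\begin{enumerate}
\item A set $X\subseteq R_d^n$ is the trace of the solution set of a system if and only if it is countably constructible. In that case it is realized by a quadratic system in $d+1$ variables.
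\item A set $C\subseteq\PP(\N^d)^n$ is the trace of a tropical differential variety if and only if it is closed. In that case there is a quadratic system $\Sigma$ in $d+1$ variables such that projection to the first $n$ components is a homeomorphism from $\Sol(\trop([\Sigma]))$ onto $C$.
\item Let $K=\CC$. A set $X\subseteq\OO_d^n$ is the trace of the set of convergent solutions of a system if and only if it is $\sigma$-compact. In that case it is realized analytically by a quadratic system over $\CC$ in $d+1$ variables.
\end{enumerate}
The three statements remain true if each class of sets is replaced by its effective version and all systems are taken over $\Q$ in (1) and (2), and over $\Q(\sqrt{-1})$ in~(3).
\end{thm}

In the effective form of (2), the varieties meant are those of the ideals $[\Sigma]$ with $\Sigma$ over $\Q$. The ``only if'' parts follow from Theorem~\ref{FT} and Proposition~\ref{easy}. It remains to construct the systems, and we begin with the formal and tropical cases.

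\begin{proof}[Proof of Theorem~\ref{main}, parts (1) and (2)]
Effectively algebraic sets are realized by Proposition~\ref{core}. Let $X$ be an arbitrary algebraic set. Number the coefficients of $\varphi\in R_d^n$ computably as $z_0,z_1,\ldots$. For $c\in R_1$ and $j\in\N$ put
\[
U_j(\varphi,c)=\sum_{\mu}c[\kappa(j,\mu)]\,\mu,
\]
where $\mu$ runs through the monomials of degree at most $j$ in $z_0,\ldots,z_j$, and $\kappa$ is a computable injection into $\N$. The equations $U_j=0$ define an effectively algebraic set of pairs $(\varphi,c)$, which is realized by a quadratic system. For a suitable $\gamma\in R_1$, the nonzero polynomials among the $U_j(\,\cdot\,,\gamma)$ are the defining equations of $X$. Adding the equation $c=\gamma$ gives a system that realizes $X$.

\medskip
Now let $X$ be countably constructible, and let $F_0,F_1,\ldots$ be the polynomials occurring in its definition. Impose on $w\in R_1$ the equations
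\[
F_j\cdot(F_jw[j]-1)=0,\qquad w[j]\cdot(F_jw[j]-1)=0\qquad(j\geq0).
\]
For each $\varphi$ they have exactly one solution $w$, and $F_jw[j]$ is $0$ or $1$ according to whether $F_j(\varphi)$ vanishes or not. Every Boolean combination of the conditions $F_j=0$ is thus a polynomial equation in the $F_jw[j]$. Hence $X$ is the bijective projection of an algebraic set of pairs $(\varphi,w)$, which is effectively algebraic in the effective case. This proves (1).

\medskip
For (2), let $X$ be the set of tuples with coefficients in $\{0,1\}$ and support in $C$. It is defined by the equations $a_{i,J}^2=a_{i,J}$ and one more equation for each cylinder in a family whose union is the complement of $C$. This equation says that a product of factors $a_{i,J}$ and $1-a_{i,J}$ vanishes. So $X$ is algebraic, and effectively algebraic if $C$ is effectively closed. Let $\Sigma$ realize $X$. By Theorem~\ref{FT},
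\[
\Sol(\trop([\Sigma]))=\Supp(\Sol(\Sigma)),
\]
and this set projects onto $C$. The projection is injective, because a point of $C$ determines a point of $X$ and hence a solution of $\Sigma$. Its source is compact by Proposition~\ref{easy}, so it is a homeomorphism.
\end{proof}

For part (3) we need inequalities, and they are supplied by the requirement of convergence. Convergence was used to encode undecidable problems in~\cite{DL84,DL89}.

\begin{lemma}\label{interval}
Let $K=\CC$, and let $F_0,F_1,\ldots$ be a computable sequence of polynomials over $\Q$ in the coefficients $a_{i,J}$. Then
\[
Y=\{\varphi\in\OO_d^n: F_r(\varphi)\in[0,1]\text{ for all }r\}
\]
is realized analytically by a quadratic system over $\Q$.
\end{lemma}

\begin{proof}
Let $\lambda(u)=4u(1-u)$. Every $u\in\CC$ can be written as $u=(2-\zeta-\zeta^{-1})/4$, and $u\in[0,1]$ if and only if $|\zeta|=1$. Applying $\lambda$ replaces $\zeta$ by $\zeta^2$. So the iterates $\lambda^l(u)$ stay in $[0,1]$ if $u\in[0,1]$, and are unbounded otherwise.

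\medskip
Let $H_0,H_1,\ldots$ be a computable list of the polynomials $\lambda^l(F_r)$ in which each occurs infinitely often. A convergent $\varphi$ lies in $Y$ if and only if $|H_j(\varphi)|\leq1$ for all $j$. Because of the repetitions, this holds if and only if the series
\[
e=\sum_{j\geq1}H_j(\varphi)^{j^2}\,t^j
\]
converges. The pairs $(\varphi,e)$ of formal series related in this way form an effectively algebraic set, which is presentable by Proposition~\ref{core}. The convergent solutions of a system presenting it correspond bijectively to the convergent pairs $(\varphi,e)$, and hence to the points of $Y$.
\end{proof}

Equations $F=0$ may be included in Lemma~\ref{interval}, by listing both $F$ and $-F$.

\begin{proof}[Proof of Theorem~\ref{main}, effective form of part (3)]
Let $X=\bigcup_kX_k$ be effectively $\sigma$-compact. Including the inequalities that define $B_k$, we can write
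\[
X_k=\{\varphi\in R_d^n: p_{k,l}(\varphi)\geq0\text{ for all }l\}
\]
with a computable double sequence of test polynomials.

\medskip
We first make the union disjoint. To $\varphi\in X$ attach the tuple $(k,l_1,\ldots,l_{k-1})$, where $k$ is minimal with $\varphi\in X_k$ and $l_\nu$ is minimal with $p_{\nu,l_\nu}(\varphi)<0$. The points with a given tuple are described by
\[
\varphi\in X_k,\qquad p_{\nu,l}\geq0\ \ (l<l_\nu),\qquad -p_{\nu,l_\nu}\geq0,\qquad\prod_{\nu<k}p_{\nu,l_\nu}\neq0,
\]
where $\nu$ ranges over $1,\ldots,k-1$. Number the tuples computably by $\kappa\in\N$. Then $X$ is the disjoint union of sets
\[
Y_\kappa=\{\varphi: q_{\kappa,l}(\varphi)\geq0\text{ for all }l,\ \ r_\kappa(\varphi)\neq0\}\subseteq B_{k(\kappa)},
\]
where $k(\kappa)$ and the test polynomials $q_{\kappa,l}$, $r_\kappa$ are computable. We also compute positive integers $M_{\kappa,l}$ that bound $|q_{\kappa,l}|$ when the real and imaginary parts of each $a_{i,J}$ have absolute value at most $k(\kappa)^{|J|+1}$.

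\medskip
Take unknowns $\alpha,\beta\in\OO_d^n$, $h,g\in\OO_1$ and $c\in\CC$, and put $\delta_\kappa=h[\kappa]-h[\kappa+1]$. For a test polynomial $p$, let $p(\alpha,\beta)$ be the result of substituting the coefficients $\alpha_{i,J}$ and $\beta_{i,J}$ for the real and imaginary parts of $a_{i,J}$. For all values of the indices, impose
\begin{gather}
h[0]=1,\quad h[j]^2=h[j],\quad h[j+1](1-h[j])=0,\quad g[j]=j!\,h[j],\label{c1}\\
\frac{\delta_\kappa}{2}\Bigl(1+\frac{\alpha_{i,J}}{k(\kappa)^{|J|+1}}\Bigr)\in[0,1],\qquad
\frac{\delta_\kappa}{2}\Bigl(1+\frac{\beta_{i,J}}{k(\kappa)^{|J|+1}}\Bigr)\in[0,1],\label{c2}\\
\delta_\kappa\,\frac{q_{\kappa,l}(\alpha,\beta)}{M_{\kappa,l}}\in[0,1],\qquad
\delta_\kappa\bigl(c\,r_\kappa(\alpha,\beta)-1\bigr)=0.\label{c3}
\end{gather}
By Lemma~\ref{interval}, the set $Y$ of these tuples is realized analytically by a quadratic system over $\Q$.

\medskip
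Since $\sum_j j!\,t^j$ diverges, \eqref{c1} says that $h=1+t+\cdots+t^\kappa$ for some $\kappa$, and it determines $g$. Then $\delta_\kappa=1$ and all other $\delta_{\kappa'}$ vanish. Condition~\eqref{c2} says that $\alpha_{i,J}$ and $\beta_{i,J}$ are real and of absolute value at most $k(\kappa)^{|J|+1}$. Given this, \eqref{c3} says that $\varphi=\alpha+\sqrt{-1}\,\beta$ lies in $Y_\kappa$ and that $c=1/r_\kappa(\varphi)$. As the $Y_\kappa$ are disjoint, $(\alpha,\beta,h,g,c)\mapsto\varphi$ is a bijection from $Y$ onto $X$. It remains to add $n$ unknowns $x$ and the equations $x=\alpha+\sqrt{-1}\,\beta$.
\end{proof}

The general form of part (3) is contained in the following stronger statement, which completes the proof of Theorem~\ref{main}.

\begin{thm}[Universal system]\label{universal}
For all $d,n\geq1$ there is a quadratic system $\Sigma_{d,n}$ over $\Q(\sqrt{-1})$ in $d+1$ variables, with a distinguished unknown $c$, that has the following property. In every convergent solution $c$ is a constant, and for every $\sigma$-compact set $X\subseteq\OO_d^n$ there is a real number $\gamma\in[0,1]$ such that $\Sigma_{d,n}\cup\{c-\gamma\}$ realizes $X$ analytically.
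\end{thm}

\begin{proof}
Let $(k_j,p_j)_{j\geq1}$ be a computable list of all pairs consisting of a positive integer and a test polynomial. For a set $A$ of positive integers let $\gamma_A=\sum_{j\in A}2\cdot3^{-j}$. The map $A\mapsto\gamma_A$ is a bijection onto the Cantor set. Put
\[
U_k=\{(\varphi,\gamma_A):\varphi\in B_k,\ p_j(\varphi)\geq0\text{ for all }j\in A\text{ with }k_j=k\},
\]
where $\gamma_A$ is regarded as a constant series, and let $U=\bigcup_kU_k\subseteq\OO_d^{n+1}$.

\medskip
Let $I_j$ be the union of the $2^j$ closed intervals at stage $j$ of the construction of the Cantor set, and let $I_j^0$ be the union of those that correspond to the $j$-th digit $0$. Then $U_k$ is described by the following conditions on $(\varphi,c)$: the tuple $\varphi$ lies in $B_k$; the series $c$ is a constant lying in every $I_j$; and for each $j$ with $k_j=k$, either $c\in I_j^0$ or $p_j(\varphi)\geq0$. By Remark~\ref{rem_semialg}, $U$ is effectively $\sigma$-compact. Let $\Sigma_{d,n}$ realize it analytically.

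\medskip
If $X$ is given by the sets $T_k$ of Definition~\ref{def_sigma}, take $A=\{j:p_j\in T_{k_j}\}$. The fibre of $U$ over $\gamma_A$ is then $X$.
\end{proof}

Taking for $X$ a single point shows that every holomorphic germ is the first component of the unique convergent solution of $\Sigma_{d,1}$ with a suitable value of $c(0)$. Without parameters we obtain exactly the computable series. Recall that a family of complex numbers is \textbf{computable} if one algorithm approximates each of its members to any requested precision.

\begin{corollary}\label{unique}
\begin{enumerate}
\item A series $\varphi\in R_d$ is the first component of the unique formal solution of a system over $\Q$ in $d+1$ variables if and only if its coefficients are given by a computable function $\N^d\to\Q$.
\item A germ $\varphi\in\OO_d$ is the first component of the unique convergent solution of a system over $\Q(\sqrt{-1})$ in $d+1$ variables if and only if its coefficients form a computable family of complex numbers.
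\end{enumerate}
\end{corollary}

\begin{proof}
If the coefficients are as stated, then $\{\varphi\}$ is effectively algebraic in case (1) and effectively $\sigma$-compact in case (2), so Theorem~\ref{main} applies.

\medskip
Conversely, in case (1) every coefficient $a$ of $\varphi$ is fixed by all automorphisms of $K$, and is therefore rational. Let the $E_l$ be as in the proof of Proposition~\ref{easy}. By Proposition~\ref{compact}, the value of $a$ is the unique $r\in\Q$ for which the equation $(a-r)b=1$ is inconsistent with $E_1,\ldots,E_l$ for some $l$. We find it by searching through the pairs $(r,l)$.

\medskip
In case (2) the set $\{\varphi\}$ is effectively $\sigma$-compact, so it equals one of the sets $X_k$. Fix this $k$. Given a coefficient and a rational $\varepsilon>0$, compactness shows that finitely many of the inequalities from $T_k$ confine this coefficient, on $B_k$, to an open disc of radius $\varepsilon$ with centre in $\Q(\sqrt{-1})$. We find such inequalities and such a disc by search and quantifier elimination.
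\end{proof}

\section{The number of independent variables}
\label{S_sharp}

Without an extra variable, supports obey a restriction that goes beyond closedness. A series in $R_d$ is \textbf{differentially transcendental} if it is not a zero of any nonzero differential polynomial with coefficients in $K[t_1,\ldots,t_d]$. In this section $t$ stands for $(t_1,\ldots,t_d)$.

\begin{thm}\label{flexible}
Let $\Sigma$ be a system over $K$ in $d$ variables, with a solution $\varphi$ whose first component is differentially transcendental. Then there is an algebraic hypersurface in $K^d$ such that every point of $\N^d$ outside it lies in the support of the first component of some solution of $\Sigma$.
\end{thm}

We order $\Z^d$ by the sum of the coordinates and then lexicographically. This order is invariant under translation, and it well-orders every translate of $\N^d$.

\begin{lemma}\label{leading}
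Let $L\neq0$ be a linear differential operator with coefficients in $R_d$. There are $I\in\Z^d$ and a nonzero polynomial $Q$ over $K$ with the following property: if $\psi\in R_d$ has least exponent $J$ and $Q(J)\neq0$, then $L\psi$ has least exponent $J+I$.
\end{lemma}

\begin{proof}
Write $L=\sum_{A,B}c_{A,B}\,t^A\Theta(B)$, with finitely many $B$. Then
\[
Lt^J=\sum_IQ_I(J)\,t^{J+I},\qquad Q_I(J)=\sum_Bc_{I+B,B}\prod_{k=1}^d j_k(j_k-1)\cdots(j_k-b_k+1).
\]
The products are linearly independent polynomials, so some $Q_I$ is nonzero. The indices $I$ with $Q_I\neq0$ lie in a translate of $\N^d$. Take the least of them and put $Q=Q_I$.
\end{proof}

The derivations in the next proof are an algebraic form of the higher symmetries of underdetermined systems, compare Olver~\cite{Olv21}. We construct them from Johnson's module of differentials~\cite{Joh69}, and then show that they can be integrated at the origin, however singular the system is there.

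\begin{proof}[Proof of Theorem~\ref{flexible}]
Let $A\subseteq R_d$ be the $K[t]$-algebra generated by all derivatives of $\varphi_1,\ldots,\varphi_N$. Let $F$ be its fraction field, and let $\mathcal D=F[\partial_1,\ldots,\partial_d]$ be the ring of linear differential operators over $F$. The module $\Omega=\Omega_{F/K(t)}$ of K\"ahler differentials is a left $\mathcal D$-module with $\partial_k(\mathrm{d}a)=\mathrm{d}(\partial_ka)$, and it is generated by the $\mathrm{d}\varphi_i$. The derivatives of $\varphi_1$ are algebraically independent over $K(t)$. In characteristic zero their differentials are therefore linearly independent over $F$, which means that $\mathrm{d}\varphi_1$ is not a torsion element.

\medskip
The ring $\mathcal D$ is a left and right Noetherian domain, so it has a skew field of fractions $\mathcal E$, and $\mathrm{d}\varphi_1$ is nonzero in $\mathcal E\otimes_{\mathcal D}\Omega$. Hence there is a left $\mathcal D$-linear map $\lambda\colon\Omega\to\mathcal E$ with $\lambda(\mathrm{d}\varphi_1)\neq0$. Multiplying its values on the right by a common denominator, we may assume that the $L_i=\lambda(\mathrm{d}\varphi_i)$ lie in $\mathcal D$. Let $r$ bound their orders, and let $0\neq\Delta\in A$ be a common denominator of their coefficients. After a further right multiplication by $\Delta^{r+1}$, the $L_i$ have coefficients in $A$. We still have $L_1\neq0$.

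\medskip
For $J\in\N^d$ and $a\in F$, let $\xi(a)$ be the result of applying the operator $\lambda(\mathrm{d}a)$ to $t^J$. Then $\xi$ is a $K(t)$-linear derivation of $F$ that commutes with every $\partial_k$. Since $\xi(\varphi_i)=L_it^J\in A$, it maps $A$ into itself.

\medskip
Give $t_1$ the weight $1$, the other $t_k$ the weight $0$, and $\Theta(B)\varphi_i$ the weight $-b_1$. For $w\in\Z$, let $A_w$ be the $K$-span of the products of these generators of total weight at least $w$. Then $A=\bigcup_wA_w$, and
\[
A_wA_{w'}\subseteq A_{w+w'},\qquad\Theta(B)A_w\subseteq A_{w-b_1},\qquad A_w\subseteq t_1^wR_d\ \ (w\geq0).
\]
There is an integer $M$ such that all $L_it^J$ lie in $A_1$ whenever $j_1\geq M$. For such $J$ we get $\xi(\Theta(B)\varphi_i)\in A_{1-b_1}$, and so $\xi(A_w)\subseteq A_{w+1}$ by the Leibniz rule. Thus, for $\varepsilon\in K$ and $a\in A$, the series
\[
\exp(\varepsilon\xi)(a)=\sum_{k\geq0}\frac{\varepsilon^k}{k!}\,\xi^k(a)
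\]
converges $t_1$-adically in $R_d$. It defines a homomorphism $A\to R_d$ of differential $K[t]$-algebras, which sends $\varphi$ to a solution $\varphi^\varepsilon$ of $\Sigma$.

\medskip
Each coefficient of $\varphi_1^\varepsilon$ is a polynomial in $\varepsilon$ whose linear term is given by the corresponding coefficient of $L_1t^J$. Let $I$ and $Q$ be attached to $L_1$ by Lemma~\ref{leading}. If $j_1\geq M$ and $Q(J)\neq0$, then $J+I\in\Supp(\varphi_1^\varepsilon)$ for some $\varepsilon$. The points of $\N^d$ that are not of this form lie on finitely many hyperplanes or on a translate of $\{Q=0\}$.
\end{proof}

\begin{corollary}\label{sharp}
For every $d\geq1$ there is a computable set $S\subset\N^d$ with the following property. If a system over $K$ in $d$ variables has a solution whose first component has support $S$, then it has one whose first component has a different support. In particular, $d+1$ cannot be replaced by $d$ in the effective forms of parts (1) and (2) of Theorem~\ref{main}.
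\end{corollary}

\begin{proof}
Let $N_i=2^{i!}$, $J_k=(N_{dk+1},\ldots,N_{dk+d})$ and $S=\{J_0,J_1,\ldots\}$. Then $|J_{k+1}|/|J_k|\to\infty$. Moreover, a nonzero polynomial vanishes at only finitely many $J_k$. To see this, expand its coefficients in a $\Q$-basis of $K$ to reduce to rational coefficients. Since $N_{i+1}=N_i^{i+1}$, one monomial then dominates the others at $J_k$ for large $k$.

\medskip
We claim that every series $\psi$ with support $S$ is differentially transcendental. This is the classical gap argument, compare~\cite{Ost20}. Suppose that $P(\psi)=0$, where $P\neq0$ has polynomial coefficients and minimal degree in the derivatives. By minimality, the linearization $L$ of $P$ at $\psi$ is nonzero. Let $\psi_k$ be the sum of the terms of $\psi$ with exponents $J_0,\ldots,J_k$. By Taylor's formula, $P(\psi_k)+L(\psi-\psi_k)$ has order at least $2|J_{k+1}|-O(1)$. By Lemma~\ref{leading}, for large $k$ the series $P(\psi_k)$ therefore has a nonzero term of degree $|J_{k+1}|+O(1)$. But $P(\psi_k)$ is a polynomial of degree $O(|J_k|)$, a contradiction.

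\medskip
Both $S$ and any hypersurface have density zero in $\N^d$. So Theorem~\ref{flexible} gives a solution whose first component has an exponent outside $S$. For the last assertion take $X=\{\sum_{J\in S}t^J\}$ and $C=\{S\}$.
\end{proof}

\section{Examples and remarks on the Realization Theorem}
\label{S_ex}

We end with some illustrations of Theorem~\ref{main} and with a question that it leaves open.

\begin{example}
The effect of the extra variable is already visible in the linear system in $(t,s)$
\[
\frac{\partial x}{\partial s}=\frac{\partial u}{\partial t}=0,\quad x=ty,\quad u-x=(s-t)v,\quad u-x+t=(s-t^2)w.
\]
Setting $s=t$ gives $u=x(s)$, and setting $s=t^2$ gives $x(t)=t+x(t^2)$. So there is exactly one solution, and $\Supp(x)=\{1,2,4,8,\ldots\}$. By Corollary~\ref{unique}, nonlinear systems over $\Q$ in two variables produce in the same way every computable support, such as the set of primes. They also produce unique formal solutions whose coefficients outgrow any given computable function.
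\end{example}

\begin{example}
The germs at the origin of $\Gamma(1+t_1)$, $\zeta(2+t_1)$ and $\sum_{k\geq1}t_1^k\,k^{-t_2}$ are differentially transcendental, see~\cite{Hil02,Ost20}. Their Taylor coefficients are computable. So each is the first component of the unique convergent solution of a quadratic system over $\Q(\sqrt{-1})$, in two, two and three variables respectively.
\end{example}

\begin{example}
Consider a system over $\CC$ in $m\geq2$ variables that depends polynomially on a complex parameter, and apply Theorem~\ref{main} to sets of constant series. The parameter values for which there is a formal solution form a set that is finite or has countable complement. The values for which there is a convergent solution form an $F_\sigma$ subset of $\CC$, and every $F_\sigma$ subset occurs. The Mandelbrot set occurs for a system over $\Q(\sqrt{-1})$.
\end{example}

\begin{remark}
The existence of a convergent solution of a system over $\Q(\sqrt{-1})$ in two variables is a $\Sigma^0_2$-complete problem, so it remains undecidable with an oracle for the halting problem. It lies in $\Sigma^0_2$ because, in the notation of the proof of Proposition~\ref{easy}, it is expressed by $\exists k\,\forall l\colon Z_l\cap B_k'\neq\emptyset$. Conversely, let $W=\{w\in\N:\exists k\,\forall l\ \rho(w,k,l)\}$ with $\rho$ decidable. Let $X_{2^k(2w+1)}$ consist of the constant $w$ if $\rho(w,k,l)$ holds for all $l$, and be empty otherwise. This exhibits $W$ as an effectively $\sigma$-compact set. If $\Sigma$ realizes it analytically, then $w\in W$ if and only if $\Sigma\cup\{x_1-w\}$ has a convergent solution.
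\end{remark}

The supports of formal solutions always form a closed set. The next example shows that for convergent solutions the trace of this set need not even be Borel.

\begin{example}
Let $\mathcal A\subseteq\PP(\N)$ be any Souslin set, that is, the projection of a closed set $T\subseteq\PP(\N)\times\N^\N$. Let $\overline T$ be the closure of $T$ in the compact space $\PP(\N)\times(\N\cup\{\infty\})^\N$. With $2^{-\infty}=0$, the map
\[
\overline T\to B_1,\qquad(S,b)\mapsto\sum_{j\in S}2^{-b_0-\cdots-b_j}\,t^j
\]
is continuous. If all $b_j$ are finite, then $(S,b)\in T$ and the image has support $S$. Otherwise the image is a polynomial. The image of $\overline T$ together with all polynomials is $\sigma$-compact. Hence there is a system over $\CC$ in two variables for which the supports of the first components of the convergent solutions are exactly the members of $\mathcal A$ and the finite sets.
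\end{example}

\begin{remark}
For $n=1$, every trace in Theorem~\ref{main} is obtained from one equation in one unknown and $d+2$ variables. Put $z=t_{d+2}$ and $u=\sum_{i=1}^Nx_iz^{i-1}$. Series of this form are characterized by $\partial_{d+2}^Nu=0$, and Taylor's formula gives
\[
x_i=\frac{1}{(i-1)!}\sum_{j=0}^{N-1}\frac{(-z)^j}{j!}\,\partial_{d+2}^{\,i-1+j}u.
\]
So the system can be rewritten in terms of $u$, which has the same trace as $x_1$. Finally, two equations $P=Q=0$ are equivalent to $P^2-t_1Q^2=0$, because $t_1$ is not a square in the fraction field of $R_{d+2}$.
\end{remark}

The solutions $\varphi^\varepsilon$ in the proof of Theorem~\ref{flexible} are formal, and the proof does not show that they converge when $\varphi$ does. We have therefore not shown that the extra variable is needed in part (3) of Theorem~\ref{main}. In particular, we do not know whether a differentially transcendental germ in $d\geq2$ variables can be a component of the unique convergent solution of a system over $\CC$ in the same $d$ variables.

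\end{document}
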